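# One-loop Liouville theory on the pseudosphere with any number of heavy charges

Claude

*Autonomous unpublished manuscript*

**Abstract.** We compute the one-loop term of the $N$ point function of Liouville theory on the pseudosphere, exactly in the $N$ heavy charges and in their positions. It consists of a renormalization of the classical action and of a Fredholm determinant with an elementary kernel. For two arbitrary heavy charges we show that the result agrees with the Virasoro vacuum block to all orders in the cross ratio. This gives the $O(c^0)$ term of that block when all four operators are heavy.

---

The bootstrap solution of Liouville theory on the pseudosphere, due to Zamolodchikov and Zamolodchikov (ZZ) [1], can be tested against the functional integral. The most informative tests use heavy vertex operators $V_{\eta/b}$, with $\eta$ fixed as $b\to0$. Menotti and Tonni [2, 3] computed the one-loop term for one heavy charge, and for two charges to first order in one of them. The related work on $1/c$ corrections to conformal blocks takes one pair of operators to be light [4, 5, 6] or degenerate [7]. One-loop determinants on heavier backgrounds are known from the method of images [8, 9, 10], which needs a discrete holonomy group. For several sources of generic strength the classical problem is understood [11], but to our knowledge the determinant has not been computed.

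In this letter we compute it in two cases:

- **(A)** any $N$, any positions and any charges $0<\eta_j<1/2$;
- **(B)** $N=2$, any distance and any charges $\eta_j<1/2$ of either sign.

The result is (23)–(24), and its matrix form for $N=2$ is (25)–(26). No charge is assumed small. We then prove, at one loop and for two arbitrary heavy charges, the relation proposed in [1] between the two point function and the vacuum block.

As in [2], the Green function is built from holomorphic perturbations of the stress tensor. The multiple scattering form of the determinant is borrowed from the theory of Casimir energies [12]. The new step is a cut and paste description of the background that makes the scattering operator explicit for every cone angle.

---

We use the unit disk and set $\theta_j=1-2\eta_j$. In terms of the background $\varphi_B$ of [2], let $e^\sigma=4\pi\mu b^2e^{\varphi_B}$. Then $\partial\bar\partial\sigma=e^\sigma/2$ away from the sources, and

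$$
\sigma=-2\eta_j\log|z-z_j|^2+\sigma_j+o(1),\qquad 
\sigma=\log\frac{4}{(1-|z|^2)^2}+O\big((1-|z|^2)^2\big)\tag{1}
$$

near $z_j$ and near the boundary respectively. The metric $e^\sigma|dz|^2$ defines a surface $X$ of curvature $-1$ with cone angles $2\pi\theta_j$. Its Laplacian is $\nabla^2$, and integrals over regions are taken with its area form.

We use the standard properties of the classical solution [3, 11, 13]. It is unique and depends smoothly on the charges and positions. Its developing map continues analytically through the boundary. Near $z_j$ it is isometric to the cone $C_j$,

$$
ds^2=\frac{4\theta_j^2|\zeta|^{2\theta_j-2}\,|d\zeta|^2}{(1-|\zeta|^{2\theta_j})^2},\qquad|\zeta|<1,\tag{2}
$$

through a holomorphic map $\zeta_j(z)$, which we normalize by $\zeta_j'(z_j)>0$.

Write $\log\langle\prod_jV_{\eta_j/b}(z_j)\rangle=-S/b^2+W+O(b^2)$. Both $S$ and $W$ vanish at $\eta=0$. The action and the definition of the quantum determinant in [2] give

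$$
\frac{\partial S}{\partial\eta_j}=-\sigma_j+\log(4\pi\mu b^2),\qquad
\frac{\partial W}{\partial\eta_j}=-\frac1{2\pi}\int_X g(z,z)\,\frac{\partial\sigma}{\partial\eta_j}.\tag{3}
$$

Here $g$ solves $(2-\nabla^2)g=2\pi\delta$, is bounded at the sources and vanishes at the boundary. At coincident points we use the ZZ prescription $g(z,z)=\lim_{t\to z}[g(z,t)+\log|z-t|]$.

The case $N=1$ is solved in [2]. We therefore study $S_c$ and $W_c$, obtained from $S$ and $W$ by subtracting the $N$ one-source values. By (2) and (3),

$$
\rho_j\equiv-\frac{\partial S_c}{\partial\eta_j}=2\theta_j\log\big[(1-|z_j|^2)\,\zeta_j'(z_j)\big].\tag{4}
$$

We first remove the local part of (3). Without sources the Green function is $g_0=\cosh d\,\log\coth(d/2)-1$, where $d$ is the geodesic distance. Near the diagonal and away from the sources, $R=g-g_0$ is smooth and solves $\nabla^2R=2R$ in each argument. With $u(x)=R(x,x)$ we have

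$$
g(z,z)=u-\sigma/2+\log2-1.\tag{5}
$$

Since $\partial_{\eta_j}\sigma=4g(\cdot,z_j)$, its integral over $X$ is $4\pi$. Green's identity for $\sigma$ and $\partial_{\eta_j}\sigma$, with $\nabla^2\sigma=2$, receives contributions only from the sources and gives

$$
\int_X\sigma\,\partial_{\eta_j}\sigma=4\pi\Big(1+\sigma_j-\sum_k\eta_k\,\partial_{\eta_j}\sigma_k\Big).
$$

The last three terms of (5) therefore contribute $\sum_j(\rho_j\delta\eta_j-\eta_j\delta\rho_j)$ to $\delta W_c$. For a variation of the charges at fixed positions we obtain

$$
\delta W_c=-\delta\Big(2S_c+\sum_j\eta_j\rho_j\Big)-\frac1{2\pi}\Big(\int_X u\,\delta\sigma-\sum_j\int_{C_j}u_j\psi_j\Big).\tag{6}
$$

Here $g_j$ is the Green function of $C_j$, $r_j=g_j-g_0$ and $u_j(x)=r_j(x,x)$. The function $\psi_j$ is the variation at fixed $\zeta$ of the logarithm of the conformal factor (2).

---

To compute the remaining integral we build $X$ from the hyperbolic upper half plane $\mathbb H$. Take closed sectors $\Sigma_j\subset\mathbb H$ with vertices $p_j$ and openings $2\pi\beta_j$, where $0<\beta_j<1$ and $\beta_j+\theta_j>1$. We require them to be disjoint, ideal points included. We call them an *unfolding* of $X$ if replacing each $\Sigma_j$ by a sector of opening $2\pi(\beta_j+\theta_j-1)$ produces $X$. An unfolding persists under small changes of the charges and positions.

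In case (A) an unfolding always exists. A circle $|z|=r$ with $r$ close to $1$ is strictly convex, and its outward normal rays are disjoint and have distinct endpoints. Join each source to this circle by a shortest path, and continue the path along the normal ray. A shortest path cannot pass through a cone point of angle less than $2\pi$. Two of these paths cannot meet, since either one would contain the source of the other or a corner could be shortened.

Now cut along the $N$ rays and insert sectors of opening $2\pi(1-\theta_j)$. The resulting surface is smooth, complete and simply connected, so it is $\mathbb H$. Slightly widening the inserted sectors gives the $\Sigma_j$.

In case (B), put the sources on the real diameter. By reflection symmetry the upper half of $X$ is a polygon with angles $\pi\theta_1,\pi\theta_2$. It is bounded by a segment of length $L$, two rays and an ideal arc. After any angle larger than $\pi$ is trimmed to $\pi$, it is a convex region of $\mathbb H$.

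Join the two vertices to an interior point of the ideal arc of this region. This gives a triangle with angles $\alpha_j<\pi\min(1,\theta_j)$, related by $\tan\frac{\alpha_1}2\tan\frac{\alpha_2}2=e^{-L}$. The triangle and its mirror image form a quadrilateral whose complement, both in $X$ and in $\mathbb H$, consists of two sectors. Shrinking these slightly gives an unfolding.

Fix an unfolding, and regard $\mathbb H$ as half of the Riemann sphere with coordinate $x$. Each $\Sigma_j$ forms a lune with its mirror image, and we call the complement of this lune $\Omega_j$. Choose smooth Jordan domains $U_j$ that contain the lunes, are symmetric under $x\to\bar x$ and have disjoint closures.

The arcs $\Gamma_j=\partial U_j\cap\mathbb H$ cut $X$ into a core $\mathbb H\setminus\bigcup U_j$ and pieces $X_j$, each containing one source. The piece $X_j$ is also part of $C_j$, and $C_j\setminus X_j=\mathbb H\setminus U_j$.

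---

We now construct the Green function. To a holomorphic quadratic differential $q\,dx^2$ with $q=v'''$ we associate

$$
F[q](x)=v'(x)+v'(\bar x)-2\,\frac{v(x)-v(\bar x)}{x-\bar x}.\tag{7}
$$

This does not depend on the choice of $v$ and is covariant under isometries. It solves $\nabla^2F=2F$, and near the real axis $F[q](t+i\epsilon)=-\frac23\epsilon^2q(t)+O(\epsilon^4)$. In a coordinate $w=s+i\alpha=\log\frac{x-p}{x-\bar p}$, integration by parts gives

$$
F[q]=\int_{-|s|}^{|s|}q(t+i\alpha)\,\frac{\cosh s-\cosh t}{\sinh|s|}\,dt ,\tag{8}
$$

where $q$ is now the coefficient of $dw^2$. Taking $q=\frac12dw^2$ and $p=y$ we get

$$
g_0(\cdot,y)=F[q_y],\qquad q_y(x)=\frac{(y-\bar y)^2}{2(x-y)^2(x-\bar y)^2}.\tag{9}
$$

Let $[F,G]_j=\int_{\Gamma_j}(F\partial_nG-G\partial_nF)$, with the normal pointing out of $X_j$. If $v_1,v_2$ are single valued near $\partial U_j$, then

$$
\big[F[q_1],F[q_2]\big]_j=4\pi\langle q_1,q_2\rangle_j,\qquad\langle q_1,q_2\rangle_j\equiv\frac1{2\pi i}\oint_{\partial U_j}q_1v_2\,dx.\tag{10}
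$$

Both sides are invariant under deformation of the contour. By Runge's theorem it is then enough to check (10) on the unit circle with $v=x^{n+1}$, $n\in\mathbb Z$. In polar coordinates $F=2r^nP_n$, where $P_n=n\cos n\vartheta-\cot\vartheta\sin n\vartheta=-P_{-n}$. For $m,n\geq1$ one has $\int_0^\pi P_mP_n\,d\vartheta=\frac\pi2(n^2-1)\delta_{mn}$. Both sides therefore equal $4\pi n(n^2-1)$ for the pair $(n,-n)$ and vanish otherwise.

In the coordinate $w$ centred at $p_j$, the domain $\Omega_j$ is a horizontal strip of width $2\pi(1-\beta_j)<2\pi\min(1,\theta_j)$. For a quadratic differential $a$ holomorphic in $U_j$, define

$$
\boxed{\;(K_ja)(w)=\frac1{2\pi i}\oint\kappa_{\theta_j}(w-\tilde w)\,a(\tilde w)\,d\tilde w,\qquad
\kappa_\theta(w)=\frac1{2\theta}\coth\frac w{2\theta}-\frac12\coth\frac w2\;}\tag{11}
$$

The contour lies in the strip and runs anticlockwise around the complement of $U_j$. The kernel is regular when both points are in the strip, so $K_ja$ is holomorphic in $\Omega_j$.

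The differential $a(w)$ is $2\pi i$ periodic and decays as $\mathrm{Re}\,w\to\pm\infty$, and $\oint a\,dw=0$. Cauchy's formula on the cylinder then gives, for $w$ outside the contour,

$$
(a+K_ja)(w)=\frac1{2\pi i}\oint\frac1{2\theta_j}\coth\frac{w-\tilde w}{2\theta_j}\;a(\tilde w)\,d\tilde w.\tag{12}
$$

The right side has period $2\pi i\theta_j$ and decays like $e^{-|\mathrm{Re}\,w|/\theta_j}$. It therefore continues across the new sector, on which $\zeta\propto e^{w/\theta_j}$. The weight in (8) lies between $0$ and $1$. Hence $F[a+K_ja]$ continues to a single valued solution $F_j[a]$ on $X_j$ which is bounded at the source. In particular $g_j(\cdot,y)=F_j[q_y]$.

Let $\mathcal H_j$ be the space of square integrable holomorphic quadratic differentials on $U_j$. On $\bigoplus_j\mathcal H_j$ define

$$
(\mathcal Ka)_j=\sum_{k\neq j}(K_ka_k)\big|_{U_j}.\tag{13}
$$

This operator is trace class, because the closure of $U_j$ lies inside $\Omega_k$ for $k\ne j$.

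Moreover $1-\mathcal K$ is invertible. If $a=\mathcal Ka$, then $F[\sum_kK_ka_k]$ equals $F_j[a_j]$ near each $\Gamma_j$. It thus extends to a bounded solution on $X$ vanishing at the boundary, which is zero by the maximum principle. So $\sum_kK_ka_k=0$. Each $K_ka_k$ is then holomorphic on the whole sphere and must vanish, which gives $a=0$.

Put $M=(1-\mathcal K)^{-1}$. The same gluing gives the exact Green function for $y$ in the core:

$$
g(\cdot,y)=F\Big[q_y+\sum_kK_ka_k\Big]\ \text{ on the core},\qquad g(\cdot,y)=F_j[a_j]\ \text{ on }X_j,\qquad a=M(q_y,\dots,q_y).\tag{14}
$$

We also need $R_j=g-g_j$ on $X_j\times X_j$. Subtracting $q_y$ from $a_j$ in (14) gives $R_j(\cdot,y)=F_j[(Me)_j]$, where $e_j=0$ and $e_k=(q_y+K_jq_y)|_{U_k}$ for $k\neq j$.

In the identity $g_j(x,y)=g_j(y,x)$, let $x$ tend to a real point $t\in U_k$. This gives

$$
(q_y+K_jq_y)(t)=F_j[\lambda_t](y),\qquad\lambda_t(x)=\frac3{(x-t)^4},
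$$

and the relation extends analytically to all $t\in U_k$.

Let $\varepsilon_n$ be an orthonormal basis of $\bigoplus_{k\neq j}\mathcal H_k$, with coefficient functionals $\ell_n$. Let $\lambda_n$ be the result of applying $\ell_n$ to $\lambda_t$ in the variable $t$. For $q$ holomorphic in $\Omega_j$, the residue theorem gives $\langle\lambda_t,q\rangle_j=-q(t)/2$. Thus

$$
R_j(x,y)=\sum_nF_j[(M\varepsilon_n)_j](x)\;F_j[\lambda_n](y),\qquad\langle\lambda_n,q\rangle_j=-\tfrac12\ell_n(q).\tag{15}
$$

The series converges absolutely and locally uniformly, since all kernels are holomorphic near the closed domains. Both sides are real analytic in $y$, so (15) extends to $y\in X_j$.

---

We can now evaluate the integral in (6). For the moment let $\delta$ be any variation of the charges and of the positions, with the $U_j$ held fixed.

If $Y$ is a conformal vector field and $\nabla^2G=2G$, then $(\nabla^2-2)YG=2(\mathrm{div}\,Y)G$. For a kernel $H(x,y)$ solving the field equation in both arguments, Green's identity therefore gives

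$$
2\int_D(\mathrm{div}\,Y)\,H(x,x)=\Phi_{\partial D}(Y,H),\qquad
\Phi_\gamma(Y,H)\equiv\int_\gamma(\partial_{n_x}-\partial_{n_y})\,Y_xH(x,y)\big|_{y=x}.\tag{16}
$$

We apply this to three conformal vector fields.

- On the core, $Y=\delta x\,\partial_x+\text{c.c.}$, with $\delta x$ taken at fixed $z$. It satisfies $\mathrm{div}\,Y=\delta\sigma$.
- On $C_j\setminus X_j$, $E_j=\delta x\,\partial_x+\text{c.c.}$, with $\delta x$ taken at fixed $\zeta$. It satisfies $\mathrm{div}\,E_j=\psi_j$.
- On $X_j$, $Z_j=\delta\zeta_j\,\partial_\zeta+\text{c.c.}$, with $\delta\zeta_j$ taken at fixed $z$. It satisfies $\mathrm{div}\,Z_j=\delta\sigma-\psi_j$.

By the chain rule, $Y=E_j+Z_j$ on $\Gamma_j$. The ideal boundary does not contribute to (16). The fields are smooth up to it and tangent to it, while by (7) and (14) the kernels vanish there quadratically in both arguments.

Let $D_j$ be a small disk around the source. Use (16) for $(Y,R)$ on the core, for $(Z_j,R)$ on $X_j\setminus D_j$, and for $(E_j,r_j)$ on $C_j\setminus X_j$. With $R=R_j+r_j$, the result is

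$$
2\int_{X\setminus\cup D_j}u\,\delta\sigma=\sum_j\Big\{B_j+2\int_{C_j}u_j\psi_j-2\int_{D_j}u\,\psi_j-\Phi_{\partial D_j}(Z_j,R)\Big\},\tag{17}
$$

where

$$
B_j=2\int_{X_j}\psi_j\,R_j(x,x)-\Phi_{\Gamma_j}(E_j,R_j).
$$

To compute $B_j$, fix two differentials $a,\lambda$ holomorphic near $\overline U_j$. Let $G$ be the variation of $F_j[a]$ at fixed $\zeta$. By (8) and (12) it is bounded at the source, and it solves $(\nabla^2-2)G=2\psi_jF_j[a]$. Near $\Gamma_j$ it equals $F[\delta K_j\,a]+E_jF_j[a]$. Green's identity and (10) give

$$
2\int_{X_j}\psi_jF_j[\lambda]F_j[a]-\big[F_j[\lambda],E_jF_j[a]\big]_j=4\pi\langle\lambda,\delta K_j\,a\rangle_j.\tag{18}
$$

We used $\langle K_j\lambda,\delta K_j\,a\rangle_j=0$, which holds because both entries are holomorphic outside $U_j$. Applying (18) to each term of (15) gives $B_j=-2\pi\sum_n\ell_n\big(\delta K_j(M\varepsilon_n)_j\big)$. Summing over $j$,

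$$
\sum_jB_j=-2\pi\,\mathrm{Tr}(\delta\mathcal K\,M)=2\pi\,\delta\log\det(1-\mathcal K).\tag{19}
$$

Equation (17) thus becomes

$$
2\pi\,\delta\log\det(1-\mathcal K)=2\int_{X\setminus\cup D_j}u\,\delta\sigma+\sum_j\Big\{\Phi_{\partial D_j}(Z_j,R)+2\int_{D_j}u\,\psi_j-2\int_{C_j}u_j\psi_j\Big\}.\tag{20}
$$

This also shows that the determinant does not depend on the unfolding. The right side of (20) makes no reference to one, so it is a well defined one-form on the space of configurations. The left side shows that the form is closed, and that it vanishes along $\eta=0$, where $\mathcal K=0$. The classes (A) and (B), with $\eta=0$ included, contract onto $\eta=0$ under $\eta\to t\eta$. On each class the form therefore has a unique primitive vanishing at $\eta=0$.

Given any unfolding, keep its sectors fixed and scale the charges to zero. This path stays in the class, and integrating (20) along it shows that $2\pi\log\det(1-\mathcal K)$ equals that primitive. In particular, the determinant is positive.

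We now vary only the charges and shrink the disks $D_j$. Put $\tau=\log\zeta$. The function $g+\log|\zeta-\tilde\zeta|$ is continuous at the source, because $e^\sigma$ is locally in $L^p$ for some $p>1$. For $|\tau-\tilde\tau|$ small and $\mathrm{Re}\,\tau\to-\infty$ we therefore have

$$
R=\log\Big|\frac{\zeta^{\theta_j}-\tilde\zeta^{\theta_j}}{\zeta-\tilde\zeta}\Big|+\text{const}+o(1).\tag{21}
$$

In the coordinate $\tau$ the potential decays exponentially. By interior elliptic estimates, the derivatives of the remainder then tend to zero as well.

Up to a constant, the logarithm in (21) is

$$
\mathrm{Re}\Big[\tfrac12(\theta_j-1)(\tau+\tilde\tau)+\tfrac1{24}(\theta_j^2-1)(\tau-\tilde\tau)^2+O\big((\tau-\tilde\tau)^4\big)\Big].
$$

By (4), $Z_j=\big[\delta(\rho_j/2\theta_j)+O(\zeta)\big]\partial_\tau+\text{c.c.}$ Hence

$$
\Phi_{\partial D_j}(Z_j,R)\longrightarrow\frac\pi6(\theta_j^2-1)\,\delta\Big(\frac{\rho_j}{\theta_j}\Big).\tag{22}
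$$

Inserting (20) and (22) in (6) gives

$$
\delta W_c=-\delta\Big(2S_c+\sum_j\eta_j\rho_j\Big)+\frac1{24}\sum_j(\theta_j^2-1)\,\delta\Big(\frac{\rho_j}{\theta_j}\Big)-\frac12\,\delta\log\det(1-\mathcal K).
$$

Since $\delta\theta_j=-2\delta\eta_j$, the middle term is the variation of $\sum_j(\theta_j^2-1)\rho_j/(24\theta_j)-S_c/6$. Integrating from $\eta=0$ we obtain, in both cases (A) and (B),

$$
\boxed{\;W_c=-\frac{13}6\,S_c+\sum_{j=1}^N\frac{\eta_j(7-13\eta_j)}{6(1-2\eta_j)}\,\frac{\partial S_c}{\partial\eta_j}-\frac12\log\det(1-\mathcal K)\;}\tag{23}
$$

The first two terms have a simple meaning. Let $Q=b+1/b$ and $c=1+6Q^2$, and let $\Delta_j=\eta_j(1-\eta_j)/b^2+\eta_j$ be the quantum dimensions. Define $\tilde\eta_j$ by $\Delta_j=\frac c6\tilde\eta_j(1-\tilde\eta_j)$, so that

$$
\tilde\eta_j=\eta_j-b^2\,\frac{\eta_j(7-13\eta_j)}{6(1-2\eta_j)}+O(b^4).
$$

Then (23) is equivalent to

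$$
\boxed{\;\log\frac{\big\langle\prod_jV_{\eta_j/b}(z_j)\big\rangle}{\prod_j\big\langle V_{\eta_j/b}(z_j)\big\rangle}=-\frac c6\,S_c(\tilde\eta,z)-\frac12\log\det(1-\mathcal K)+O(b^2)\;}\tag{24}
$$

Neither $c$ nor $\Delta_j$ was an input. Both come out of the determinant (3).

As a check, take $\theta_j=1/n_j$ with $n_j$ integer. The partial fraction expansion of $\coth$ shows that $K_j$ is the sum of the pullbacks by the $n_j-1$ nontrivial rotations of order dividing $n_j$ about $p_j$. A hyperbolic element of length $l$ has trace $\sum_{m\ge2}e^{-ml}$ on quadratic differentials. Expanding the determinant in traces gives

$$
\det(1-\mathcal K)=\prod_\gamma\prod_{m\geq2}\big(1-e^{-ml_\gamma}\big),
$$

where $\gamma$ runs over the primitive hyperbolic classes of the group generated by the rotations. This is the chiral form of the image formula of [8].

---

For the two point function, take $z_1=0$ and $z_2=\sqrt\omega$, where $\omega$ is the $SU(1,1)$ invariant ratio. The distance between the sources is $L=\int_0^{\sqrt\omega}e^{\sigma/2}dz$. Place $p_1=i$ and $p_2=ie^{-L}$. Up to a constant, $w=2i\arctan x$ for the first source. The same holds for the second with $x$ replaced by $\tilde x=-e^{-L}/x$.

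Changing variables in (11) shows that $K_1$ sends $x^{-n-2}dx^2$ to $\sum_{m\ge2}k_{mn}(\theta_1)\,x^{m-2}dx^2$ for $n\geq2$. The number $k_{mn}(\theta)$ is the coefficient of $x^{m-2}y^{n+1}$ in

$$
\frac{1+y^2}{(1+x^2)^2}\Big(\frac1\theta\cot\frac\phi\theta-\cot\phi\Big),\qquad\phi=\arctan x-\arctan y.\tag{25}
$$

It is a polynomial in $\theta^{-2}$ and vanishes when $m+n$ is odd. Hence

$$
\boxed{\;\det(1-\mathcal K)=\det\big(1-k(\theta_1)\,\Lambda\,k(\theta_2)\,\Lambda\big),\qquad\Lambda=\mathrm{diag}\big(e^{-nL}\big)_{n\geq2}\;}\tag{26}
$$

This matrix form applies whenever a circle $|x|=\text{const}$ separates the two lunes. That happens if both angles $\alpha_j$ can be chosen acute, that is, for

$$
e^{-L}<\prod_{j=1,2}\tan\Big(\frac\pi2\min\big(\theta_j,\tfrac12\big)\Big).
$$

The condition holds at every distance if both charges are at most $1/4$, or if both are at least $1/4$. Otherwise the contour form (11) is needed at short distance.

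The first entry of the matrix is $k_{22}=(\theta^{-2}-1)(\theta^{-2}+11)/45$. At large distance $e^{-L}\simeq\theta_1\theta_2(1-\omega)/4$, so

$$
-\frac12\log\det(1-\mathcal K)=\frac{(1-\omega)^4}{1036800}\prod_{j=1,2}(1-\theta_j^2)(1+11\theta_j^2)+O\big((1-\omega)^5\big).\tag{27}
$$

For $\eta_1=\eta_2=1/4$ one finds $k_{mn}=(-1)^n\delta_{mn}$, and the determinant is $\prod_{n\ge2}(1-e^{-2nL})$.

---

According to [1], for $N=2$ the ratio in (24) should equal the Virasoro vacuum block $\mathcal F(\omega)$, normalized by $\mathcal F(1)=1$. We now prove this at one loop, to all orders in $1-\omega$. We use the coordinates in which the heavy stress tensor vanishes [14], together with the free field limit of the vacuum module [10, 15].

Fix $\theta_j$ and put $\Delta_j=c(1-\theta_j^2)/24$. Consider a sphere with primaries of dimension $\Delta=c(1-\theta^2)/24$ at $\zeta=0,\infty$. At $\zeta=1$ use the local coordinate $x$ defined by $\zeta=\exp(2i\arctan x/\theta)$. Expectation values of descendants of the identity inserted there define a linear form $\Psi_\theta$ on the vacuum module.

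Sewing two such spheres by $x\tilde x=-e^{-L}$ produces the double of $X$. The corresponding amplitude, formed with the inverse Gram matrix, is

$$
\mathcal A=\big\langle\Psi_{\theta_1},(-e^{-L})^{L_0}\Psi_{\theta_2}\big\rangle .
$$

With Möbius local coordinates, the same construction defines $\mathcal F$. Interpolate between the two choices, adjusting the sewing parameter so that $\omega$ stays fixed. Each infinitesimal step inserts a contour integral of $T$, plus a Schwarzian term proportional to $c$. The expectation value of $T$ is a rational function, fixed by the $\Delta_j$ up to one accessory parameter. In the contour integral this parameter multiplies $\delta\omega$, which is zero. Hence $\log\mathcal F-\log\mathcal A$ is a linear combination of $c,\Delta_1,\Delta_2$, and at fixed $\theta_j$ it is exactly proportional to $c$.

It remains to compute $\mathcal A$. In the coordinate $x$ the one point function of $T$ in $\Psi_\theta$ vanishes. By the Ward identities, all its connected correlators are linear in $c$ and $\Delta$, and so proportional to $c$. In the coordinate $w=\theta\log\zeta$ the two point function is

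$$
\frac c{12\,\theta}\sum_{m\geq1}\nu(\nu^2-1)\,e^{\nu(w-\tilde w)},\qquad\nu=m/\theta .
$$

Subtracting its value at $\theta=1$ leaves $\frac c{12}(\partial_{\tilde w}^3-\partial_{\tilde w})\kappa_\theta(w-\tilde w)$. In the coordinate $x$ this differential operator is the third derivative, so

$$
\Psi_\theta\big(L_{-m}L_{-n}|0\rangle\big)=\frac c{12}\,n(n^2-1)\,k_{mn}(\theta).\tag{28}
$$

As $c\to\infty$, the generators $L_{\pm n}/\sqrt{c\,n(n^2-1)/12}$ with $n\ge2$ become canonical oscillators. The higher connected correlators of these generators vanish, so $\Psi_\theta$ becomes the Gaussian state with covariance given by (28). The overlap of the two Gaussian states is the determinant (26) to the power $-1/2$. Each coefficient of $\mathcal A$ is rational in $c$, so the corrections are $O(1/c)$.

The term of order $c$ in $\log\mathcal F$ is the classical block. It has the same accessory parameter as $X$ [11]. By the Polyakov relation it therefore has the same derivative in $\omega$ as $-\frac c6S_c$, and both vanish at $\omega=1$. Coefficient by coefficient in $1-\omega$, we conclude that

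$$
\boxed{\;\log\mathcal F(\omega)=-\frac c6\,S_c-\frac12\log\det\big(1-k(\theta_1)\,\Lambda\,k(\theta_2)\,\Lambda\big)+O(1/c)\;}\tag{29}
$$

With $\theta_j=1-2\tilde\eta_j$ this is (24), which proves the ZZ relation at one loop.

There is an independent check of (27). The quasi-primary at level four contributes

$$
\frac{10}{c(5c+22)}\prod_{j=1,2}\Big(\Delta_j^2+\frac{\Delta_j}5\Big)\,(1-\omega)^4
$$

to $\mathcal F$. This is the only source of a $c^0$ term in $\log\mathcal F$ at that order. With $\Delta_j=c(1-\theta_j^2)/24$, its $c^0$ coefficient is exactly the one in (27).

The inputs to (24) are the action $S_c$ and the points $p_j$. Both are classical data, and for $N=2$ they come from a Heun equation. We have not treated higher loops, nor $N\geq3$ with negative charges, for which we have not shown that an unfolding exists.
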